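\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\TL{{T\!L}}
\def\ZZ{\mathbb{Z}}
\def\sN{\mathsf{N}}
\def\sS{\mathsf{S}}
\def\sD{\mathsf{D}}

\title{A direct expansion of Jucys-Murphy elements\\
in affine Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Halverson, Mazzocco and Ram that writes the
Jucys-Murphy elements of the affine Temperley-Lieb algebra as linear combinations of diagrams.
We multiply out the defining braid, record each term by a word in three letters, and cut the
words into blocks. The blocks can be summed independently, and each sum is one factor of the
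coefficient. We also correct the description of the diagrams that occur, and we recover the
integral formula for the finite Temperley-Lieb algebra.
\end{abstract}

\section{Introduction}

The Jucys-Murphy elements of a Hecke algebra of type A come from the braids in which one strand
travels once around everything to its left. They commute, and their joint eigenvalues organize
the representation theory, as they do for the symmetric group \cite{OV}. In a Temperley-Lieb
quotient each of these braids becomes a linear combination of diagrams. Halverson, Mazzocco and
Ram \cite[Theorem 2.8]{HMR} found that, for suitable differences $m_i$ of consecutive
Jucys-Murphy elements in the affine Temperley-Lieb algebra, the coefficients are given by a
product formula. Related commuting families are studied in \cite{En} and \cite{BGJST}.

The proof in \cite{HMR}, which is the only one we know of, has three inductive stages. The
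definition of the $m_i$ is inverted \cite[Proposition 2.6]{HMR}, the result is used to express
$m_i$ in terms of all of $m_1,\ldots,m_{i-1}$ \cite[Lemma 2.7]{HMR}, and this recursion is then
solved. In this paper we obtain the formula, Theorem \ref{main}, straight from the definition,
with no inversion and no recursion for the $m_i$. The terms of the defining product are indexed
by words, and each word factors uniquely into blocks. This is why the coefficients are products.
A block of length $h$ has one of two shapes, and adding up the blocks of each shape gives the factor
$-2[h]+[2][h-1]=-([h]-[h-2])$.

Resolving all the crossings of a braid at once is Kauffman's state model \cite{Ka}. In the
Temperley-Lieb algebra it has been applied to other families of braids (see \cite{Go}) and to a
closed loop around all the strands (see \cite[Appendix A]{RS}). A pair of geometric sums like
ours occurs as the coefficient of the identity in the transfer operator of
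\cite[Corollary 4.6]{PR}. Our contribution is the factorization into blocks, which evaluates the
state sum for $m_i$ completely. The proof uses no result from these papers or from \cite{HMR}.

Section 2 contains the definitions and Section 3 contains the proof. One definition in \cite{HMR}
has to be corrected. The sums $d_\gamma$ in the formula are described there as running over all
diagrams of cycle type $\gamma$, and with that reading the formula is false for $m_5$. They must
run over those diagrams of cycle type $\gamma$ that are products of distinct generators. These
are the sums that the argument of \cite{HMR} actually produces, and the coefficients are
unchanged (see Remark \ref{correction}). All references to \cite{HMR} are to the arXiv version.

\section{Affine Temperley-Lieb algebras and diagrams}

\subsection{The algebra $\widehat{\TL}_k^a$ and the elements $m_i$}

Let $R$ be a commutative ring and let $q\in R$ be such that $q$ and $q-q^{-1}$ are invertible.
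For $h\in\ZZ$ put
\begin{equation}\label{qint}
[h]=\sum_{\substack{a,c\ge 0\\ a+c=h-1}}q^{c-a}.
\end{equation}
For $h\ge 0$ this is the usual quantum integer, and $[2][h-1]=[h]+[h-2]$ for $h\ge 2$. Note that
$[-1]=0$, which is also the convention in the proof of \cite[Theorem 2.8]{HMR}.

The \emph{affine Temperley-Lieb algebra} $\widehat{\TL}_k^a$ is the quotient of the affine Hecke
algebra of type $GL_k$, with generators $X^{\pm\varepsilon_1},T_1,\ldots,T_{k-1}$, in which the
elements $e_j=q-T_j$ satisfy the Temperley-Lieb relations. Write $Y=X^{-\varepsilon_1}$. All that
we need to know about this algebra is that
\begin{equation}\label{rels}
\begin{gathered}
e_j^2=[2]e_j,\qquad e_je_{j\pm1}e_j=e_j,\qquad e_je_l=e_le_j\quad\hbox{for $|j-l|>1$},\\
\hbox{and}\qquad Ye_j=e_jY\quad\hbox{for $j>1$}.
\end{gathered}
\end{equation}
Thus, if $A_s$ is the subalgebra generated by $Y,e_1,\ldots,e_s$, then $e_t$ commutes with $A_s$
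whenever $t\ge s+2$. Following \cite{HMR}, we suppose that
\begin{equation}\label{xrel}
e_1Ye_1=xe_1,
\end{equation}
where $x$ is a scalar or, more generally, a central element. Our computations hold in every
$R$-algebra with elements satisfying \eqref{rels} and \eqref{xrel}, and Remark \ref{nox} shows
how to do without \eqref{xrel}.

Since $T_j^{-1}=q^{-1}-e_j$, the commuting elements $X^{-\varepsilon_1},\ldots,X^{-\varepsilon_k}$ are
\begin{equation}\label{Xdef}
X^{-\varepsilon_i}=(q^{-1}-e_{i-1})\cdots(q^{-1}-e_1)\,Y\,(q^{-1}-e_1)\cdots(q^{-1}-e_{i-1}).
\end{equation}
The \emph{Jucys-Murphy elements} of \cite{HMR} are given by $(q-q^{-1})m_1=q^{-1}Y$ and
\begin{equation}\label{mdef}
(q-q^{-1})m_i=q^{i-2}(X^{-\varepsilon_i}-q^{-2}X^{-\varepsilon_{i-1}}),
\qquad\hbox{for $2\le i\le k$.}
\end{equation}

\subsection{Products of distinct generators}

Let the index $0$ stand for $Y$ and the index $j\ge1$ for $e_j$. Given
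$J\subseteq\{0,1,\ldots,k-1\}$, multiply the generators indexed by $J$, each once, in some order.
By \eqref{rels} the product depends only on the \emph{orientation} of $J$, that is, on which of
$j-1$ and $j$ comes first whenever both lie in $J$. Let $C_J$ be the sum of these products, one
for each orientation. The factor with the largest index can always be moved to one end of a
product. Hence, if $s=\max J$ and $t>s$, then
\begin{equation}\label{append}
C_{J\cup\{t\}}=
\begin{cases}
e_tC_J+C_Je_t, &\hbox{if $t=s+1$},\\
C_Je_t, &\hbox{if $t>s+1$}.
\end{cases}
\end{equation}

\subsection{The diagram sums $d_\gamma$ and $d_\gamma^*$}

The \emph{Temperley-Lieb algebra} $\TL_k(n)$, with $n=[2]$, is presented by $e_1,\ldots,e_{k-1}$
and the first line of \eqref{rels}. It has a basis of \emph{diagrams}, the planar pairings of top
vertices $1,\ldots,k$ and bottom vertices $1',\ldots,k'$ (see \cite[\S2.8]{GHJ}). In a product
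the left factor is drawn on top, and $e_j$ has edges $\{j,j+1\}$ and $\{j',(j+1)'\}$, with all
other edges vertical. We use the same symbol for a diagram and for its image in the affine algebra.

Identify $j$ with $j'$ for every $j$. The connected components of a diagram then form a set
partition of $\{1,\ldots,k\}$, its \emph{cycle type}. A composition $\gamma$ of $i\le k$ stands
for the partition into consecutive intervals of sizes $\gamma_1,\gamma_2,\ldots$, followed by
$k-i$ singletons. Call a diagram a \emph{Coxeter diagram} if it is a product of distinct
generators $e_j$. Let $d_\gamma$ be the sum of the Coxeter diagrams of cycle type $\gamma$, and let
\begin{equation}\label{star}
d_\gamma^*=
\begin{cases}
Yd_\gamma+d_\gamma Y, &\hbox{if $\gamma_1>1$},\\
Yd_\gamma, &\hbox{if $\gamma_1=1$}.
\end{cases}
\end{equation}
This is the operation drawn in \cite[\S2.6]{HMR}. Multiplying by $Y$ on the left or on the right
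wraps the edge at $1$ or at $1'$ around the pole, and these are the same edge exactly when
$\gamma_1=1$. The following lemma translates between the pictures and the products of Section 2.2. Put
$$
J(\gamma)=\{1,\ldots,i-1\}\setminus\{\gamma_1,\ \gamma_1+\gamma_2,\ \ldots\},
$$
so that $\gamma\mapsto J(\gamma)$ is a bijection from the compositions of $i$ to the subsets of
$\{1,\ldots,i-1\}$.

\begin{lemma}\label{dictionary}
$d_\gamma=C_{J(\gamma)}$ and $d_\gamma^*=C_{\{0\}\cup J(\gamma)}$.
\end{lemma}

\begin{proof}
Build a product of distinct $e_j$ by attaching the factors in increasing order of index, each on
the left or on the right. If $d$ involves only indices less than $j$, then $e_jd$ is obtained
from $d$ by deleting the edge $\{j+1,(j+1)'\}$, moving the endpoint $j$ of an edge to $(j+1)'$,
and adding the edge $\{j,j+1\}$. For $de_j$ exchange the two rows. Either way the only change in
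the cycle type is that $j+1$ joins the component of $j$. So the Coxeter diagrams of cycle type
$\gamma$ are the products with index set $J(\gamma)$. If $j-1,j\in J(\gamma)$, the same
description shows that the edge at the top vertex $j$ leads to the right when $e_j$ precedes
$e_{j-1}$, and to the left otherwise. So different orientations give different diagrams, and
$d_\gamma=C_{J(\gamma)}$. The second formula follows from \eqref{star} on moving $Y$ to one end
of each product in $C_{\{0\}\cup J(\gamma)}$.
\end{proof}

\section{Diagram expansions}

\subsection{The $m_i$ in the affine Temperley-Lieb algebra}

The first two cases of the formula after $m_1$ are
\begin{align*}
(q-q^{-1})m_2&=xd_2-q^{-1}d_2^*,\\
(q-q^{-1})m_3&=qxd_{1,2}-q^{-1}[2]d_{1,2}^*-xd_3+q^{-1}d_3^*,
\end{align*}
where $d_2=e_1$, $d_{1,2}=e_2$ and $d_3=e_1e_2+e_2e_1$. In general, a composition whose last part
is greater than $1$ can be written in exactly one way as
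\begin{equation}\label{gamma}
\gamma=1^{b_1}r_11^{b_2}r_2\cdots1^{b_\ell}r_\ell,
\qquad\hbox{with all $b_j\ge0$ and all $r_j>1$,}
\end{equation}
and it has $\ell(\gamma)=\ell+b_1+\cdots+b_\ell$ parts.

\begin{thm}[{\cite[Theorem 2.8]{HMR}}]\label{main}
We have $(q-q^{-1})m_1=q^{-1}d_1^*$ and, for $2\le i\le k$,
$$
m_i=\sum_\gamma\big((m_i)_\gamma\,d_\gamma+(m_i)_\gamma^*\,d_\gamma^*\big),
$$
where $\gamma$ runs over the compositions of $i$ of the form \eqref{gamma} and
\begin{align*}
(m_i)_\gamma&=(-1)^{i-\ell(\gamma)-1}\,\frac{q^{b_1}x}{q-q^{-1}}\,
\prod_{j=2}^\ell([b_j+2]-[b_j]),\\
(m_i)_\gamma^*&=(-1)^{i-\ell(\gamma)}\,\frac{q^{-1}}{q-q^{-1}}\,([b_1+1]-[b_1-1])
\prod_{j=2}^\ell([b_j+2]-[b_j]).
\end{align*}
\end{thm}

\begin{proof}
The formula for $m_1$ is its definition, so let $i\ge2$.

\smallskip\noindent
\emph{Step 1: Multiply out.} For any element $z$,
$$
q\,(q^{-1}-e_j)\,z\,(q^{-1}-e_j)
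=\underbrace{q^{-1}z}_{\sN}+\underbrace{(-e_jz-ze_j)}_{\sS}+\underbrace{q\,e_jze_j}_{\sD},
$$
where the letters mark the terms with no $e_j$, a single $e_j$ and a double $e_j$. Let a word $w$
in these letters act one letter at a time, from left to right, with the letter in position $j$
sending $z$ to the term that it marks. By \eqref{Xdef}, the sum of $w(Y)$ over all words of
length $i-1$ is $q^{i-1}X^{-\varepsilon_i}$, and the words ending in $\sN$ contribute
$q^{i-3}X^{-\varepsilon_{i-1}}$. So \eqref{mdef} says that
\begin{equation}\label{statesum}
q(q-q^{-1})m_i=\sum_w w(Y),
\end{equation}
summed over the words of length $i-1$ that do not end in $\sN$.

\smallskip\noindent
\emph{Step 2: Cut into blocks.} Cut such a word in front of each $\sN$ or $\sS$ that does not
immediately follow an $\sN$. This writes it, uniquely, as an initial run $\sD^{s_0}$, with
$s_0\ge0$, followed by an arbitrary sequence of \emph{blocks}
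$$
\sN^a\,\sS\,\sD^c\qquad\hbox{and}\qquad\sN^a\,(\sN\sD)\,\sD^c,\qquad\hbox{with $a,c\ge0$.}
$$
If $s_0=0$ the initial run leaves $Y=C_{\{0\}}$ alone. Otherwise it sends $Y$ to
\begin{equation}\label{initial}
q^{s_0}\,e_{s_0}\cdots e_1Ye_1\cdots e_{s_0}=q^{s_0}x\,e_{s_0}=q^{s_0}x\,C_{\{s_0\}}.
\end{equation}

\smallskip\noindent
\emph{Step 3: Add up the blocks of one length.} Let $z\in A_s$, and apply to $z$ a block of
length $h$ that occupies the positions $s+1,\ldots,t$. If $h=1$ the block is $\sS$, and the result is
\begin{equation}\label{short}
-(e_tz+ze_t)=-([h]-[h-2])\,(e_tz+ze_t).
\end{equation}
Let $h\ge2$. The prefix $\sN^a$ only multiplies by $q^{-a}$. If the middle of the block ends in
position $j$, then it sends $z$ to $-e_jz-ze_j$ when it is $\sS$, and to $e_jze_j=[2]ze_j$ when
it is $\sN\sD$, because in that case $j\ge s+2$. For every $j>s$ the element $e_{j+1}$ commutes
with $z$, so that
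$$
e_{j+1}(e_jz)e_{j+1}=ze_{j+1}=e_{j+1}(ze_j)e_{j+1}.
$$
Thus each letter of the suffix $\sD^c$ raises the index by one and multiplies by $q$. Since
$e_tz=ze_t$, the two kinds of block give
$$
-2q^{c-a}\,ze_t\quad(a+c=h-1)\qquad\hbox{and}\qquad[2]q^{c-a}\,ze_t\quad(a+c=h-2).
$$
By \eqref{qint}, the sum over all blocks of length $h$ is
\begin{equation}\label{long}
(-2[h]+[2][h-1])\,ze_t=-([h]-[h-2])\,ze_t.
\end{equation}

\smallskip\noindent
\emph{Step 4: Read off the coefficients.} Fix $J=\{s_0<s_1<\cdots<s_p\}$ with $s_0\ge0$ and
$s_p=i-1$, and put $h_u=s_u-s_{u-1}$. Consider the words with initial run $\sD^{s_0}$ and with
blocks of lengths $h_1,\ldots,h_p$. Their blocks are chosen independently. Comparing
\eqref{short} and \eqref{long} with \eqref{append}, we see that these words contribute
\begin{equation}\label{contribution}
(-1)^p\prod_{u=1}^p([h_u]-[h_u-2])\cdot
\begin{cases}
q^{s_0}x\,C_J, &\hbox{if $s_0>0$},\\
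C_J, &\hbox{if $s_0=0$},
\end{cases}
\end{equation}
to \eqref{statesum}. The sets $J$ are exactly the sets $J(\gamma)$ and $\{0\}\cup J(\gamma)$ for
the compositions $\gamma$ of $i$ of the form \eqref{gamma}, and $C_J$ is then $d_\gamma$ or
$d_\gamma^*$ by Lemma \ref{dictionary}. The set $J(\gamma)$ has $i-\ell(\gamma)$ elements, the
smallest is $b_1+1$, and its consecutive differences other than $1$ are
$b_2+2,\ldots,b_\ell+2$. Adjoining $0$ adds one element and the difference $b_1+1$. Since
$[1]-[-1]=1$, dividing \eqref{contribution} by $q(q-q^{-1})$ gives $(m_i)_\gamma d_\gamma$ in the
first case and $(m_i)_\gamma^*d_\gamma^*$ in the second.
\end{proof}

For example, the term $d_{1,1,2}^*=Ye_3$ of $q(q-q^{-1})m_4$ comes from $J=\{0,3\}$, and so from
the five blocks of length $3$:
$$
\begin{array}{c|ccccc}
w&\sN\sN\sS&\sN\sS\sD&\sS\sD\sD&\sN\sN\sD&\sN\sD\sD\\ \hline
\hbox{coefficient of $Ye_3$}&-2q^{-2}&-2&-2q^{2}&[2]q^{-1}&[2]q
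\end{array}
$$
The sum of these coefficients is $-2[3]+[2]^2=-([3]-[1])$.

\begin{remark}\label{nox}
The relation \eqref{xrel} enters only in \eqref{initial}. Without it, the initial run sends $Y$
to $q^{s_0}y_{s_0}$, where $y_s=e_s\cdots e_1Ye_1\cdots e_s$. As $y_s\in A_s$, the rest of the
proof is unaffected. So Theorem \ref{main} holds in $\widehat{\TL}_k^a$ with no assumption on
$e_1Ye_1$, provided that $xd_\gamma$ is read as the result of replacing the factor $e_{b_1+1}$ by
$y_{b_1+1}$ in each product in $C_{J(\gamma)}$.
\end{remark}

\subsection{The $m_i$ in $\TL_k(n)$}

The relations \eqref{rels} and \eqref{xrel} hold in $\TL_k(n)$ with $Y=1$ and $x=[2]$. Then
$d_\gamma^*=2d_\gamma$ if $b_1=0$, and $d_\gamma^*=d_\gamma$ otherwise, so that in both cases
$$
([b_1+1]-[b_1-1])\,d_\gamma^*=(q^{b_1}+q^{-b_1})\,d_\gamma.
$$
Since $q^{b}[2]-q^{-1}(q^{b}+q^{-b})=(q-q^{-1})[b+1]$, Theorem \ref{main} becomes
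\begin{equation}\label{finite}
m_i=\sum_\gamma(-1)^{i-\ell(\gamma)-1}\,[b_1+1]\prod_{j=2}^\ell([b_j+2]-[b_j])\ d_\gamma,
\qquad\hbox{for $2\le i\le k$.}
\end{equation}
This is the formula of \cite[Remark 2.9]{HMR}. Its coefficients lie in $\ZZ[n]$, because
$[h]=n[h-1]-[h-2]$ for $h\ge2$.

\begin{remark}\label{correction}
In \cite[\S2.6]{HMR}, $d_\gamma$ is defined as the sum of \emph{all} diagrams of cycle type
$\gamma$. For $i\le4$ this agrees with our definition. Indeed, thirteen of the fourteen diagrams
in $\TL_4(n)$ are Coxeter diagrams, and the remaining one, $e_2e_1e_3e_2$, has cycle type
$\{\{1,4\},\{2,3\}\}$, which is not a composition. However, the diagram $e_2e_1e_3e_2e_4e_3$ in
$\TL_5(n)$ has edges
$$
\{1,4\},\quad\{2,3\},\quad\{5,1'\},\quad\{2',5'\},\quad\{3',4'\},
$$
and so has cycle type $(5)$. Four of its edges pass between the second and third columns, while a
product with one factor $e_2$ has at most two such edges. It is therefore not a Coxeter diagram,
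and by \eqref{finite} its coefficient in $m_5$ is $0$. Summing over all diagrams of cycle type
$(5)$ would give it the coefficient $-1$. The proof in \cite{HMR} forms its sums by the rule
\eqref{append}, so Theorem \ref{main} is the statement that it establishes. We have also restored
the star on $d_1^*$, which appears in the proof of \cite[Theorem 2.8]{HMR} but not in its statement.
\end{remark}

\end{document}
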